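\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\del}{\partial}
\newcommand{\kb}{\overline{k}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
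\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}

\title{Undecidability of the Parameterized Inverse Problem\\ over $k((t))(x)$ and $k(t)(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the inverse Galois problem for parameterized linear differential equations is algorithmically unsolvable over $k((t))(x)$ and over $k(t)(x)$, for every field $k$ of characteristic zero. To a polynomial with integer coefficients we attach a two-step unipotent linear differential group that is a parameterized Galois group if and only if the polynomial has an integer zero. The problem stays undecidable over algebraic extensions of $k((t))$ and $k(t)$, and also if groups are only compared up to isomorphism over a differential closure.
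\end{abstract}
\textit{2020 Mathematics Subject Classification.} 12H05, 12L05, 03D35, 20G15, 34M50.

\section*{Introduction}
Each Galois theory has an inverse problem, which asks for a description of the groups that occur over a fixed base field. Over $\C(x)$, every finite group is the Galois group of a polynomial. The Galois group of a linear differential equation is a linear algebraic group, and every such group occurs over $K(x)$ if $K$ is an algebraically closed field (\cite{Har}) or a Laurent series field (\cite{BHH}) of characteristic zero. If the equation depends on a parameter $t$, the theory of Cassidy and Singer (\cite{CS}) provides a finer Galois group, which also records the relations among the $t$-derivatives of the solutions. In this theory some groups do not occur, and the task is to find a criterion that singles out those that do.

Let $(K,\del_t)$ be a differential field of characteristic zero and let $\del=\del/\del x$ on $K(x)$. The parameterized Galois group of an equation $\del(y)=Ay$ over $K(x)$ is a linear differential group over $K$, that is, a subgroup of some $\GL_N$ cut out by $\del_t$-polynomials. If $K$ is a universal differential field, then by work of Mitschi and Singer (\cite{MS}) and of Dreyfus (\cite{Dre}), a group occurs precisely if it has a finitely generated Kolchin-dense subgroup. This condition has been made explicit for linear algebraic groups (\cite{Sin}), reductive groups (\cite{MOS15}) and unipotent groups (\cite{MOS14}). For instance, a unipotent group occurs if and only if its coordinate ring has finite transcendence degree.

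The parameter fields met in practice, such as $k(t)$ and $k((t))$, are far from universal. Maier (\cite{Mai}) posed the inverse problem over $k((t))(x)$ and used patching to realize all split connected semisimple algebraic groups. In \cite{Bac}, she extended this to groups generated by finitely many unipotent elements. She also determined which subgroups of $\Ga$ and $\Gm$ occur when $K$ is algebraically closed, and found that finite generation is no longer sufficient. The corresponding problem over $\C(t)(x)$ is stated as open by Bachmayr and Wibmer in \cite{BW}. Our main result (Theorem \ref{result} and Corollary \ref{undec}) shows that neither problem has an answer that can be checked by an algorithm.

\begin{thm*}
Let $k$ be a field of characteristic zero and let $K$ be $k((t))$, $k(t)$ or an algebraic extension of one of these fields. From a polynomial $P\in\Z[X_1,\dots,X_l]$ one can compute linear differential groups $\G_P$ and $\G_P^+$ over $\Q(t)$, with $\G_P$ unipotent of class at most two and $\G_P^+$ solvable, such that the following are equivalent.
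\begin{enumerate}[a)]
\item $P$ has a zero in $\Z^l$.
\item $\G_P$ is a parameterized Galois group over $K(x)$.
\item $\G_P^+$ is isomorphic, over a differential closure of $K$, to a parameterized Galois group over $K(x)$.
\end{enumerate}
In particular, the parameterized inverse problem over $K(x)$ is undecidable.
\end{thm*}

The groups $\G_P$ are given by linear differential equations of order one, and all of them occur over a universal field. Part c) shows that undecidability does not come from distinguishing between different $K$-forms of a group.

We first show that realizing a group such as $\G_P$ amounts to finding independent closed one-forms in $x$ and $t$ that satisfy prescribed quadratic relations modulo exact forms. This extends the residue argument used in \cite{Bac} for subgroups of $\Ga$. Over $k((t))$, such forms correspond to polygonal paths in a vector space, and the relations can be chosen so that a path has to walk through $\Z^l$ from the origin to a zero of $P$. The correspondence is an elementary counterpart of the description of the monodromy of a degenerating curve by its dual graph (\cite{AMO}). Over $k(t)$ a different construction is needed. There we use the rigidity of the five-term configuration underlying Bol's web (\cite{Bol}) to recover functions from forms, and we store integers as exponents. That quadratic relations among logarithmic classes detect the addition of a function field is an idea of Bogomolov and Tschinkel (\cite{BT}). Exponents are used to obtain undecidability results for differential equations in \cite{DL}, and encoding arithmetic in configurations goes back to von Staudt (see \cite{BY} for a recent application to undecidability). A reduction in the opposite direction, from the classical inverse Galois problem to Hilbert's tenth problem, is given in \cite{BPS}.

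The plan of the paper is the following. Section \ref{sec1} recalls the Galois theory and translates the inverse problem for our unipotent groups into relations among forms. Sections \ref{sec2} and \ref{sec3} encode Diophantine equations in such relations over $k((t))$ and $k(t)$, respectively. Section \ref{sec4} constructs the groups needed for Part c), and Section \ref{sec5} contains the proof of the main theorem.

\section{Parameterized differential equations and quadratic systems}\label{sec1}
Throughout, $k$ is a field of characteristic zero and $K$ is an algebraic extension of $k((t))$ (the \emph{local case}) or of $k(t)$ (the \emph{global case}), with derivation $\del_t=d/dt$. We fix a differential closure $U$ of $K$ and let $\Kb\subseteq U$ be the algebraic closure. The $\del_t$-constants of $\Kb$ and of $U$ are $\kb$. In both cases $\Kb$ embeds into the field of Puiseux series over $\kb$, so $1/t\notin\del_t\Kb$. We put $F=K(x)$ and $\Fb=\Kb(x)$, with $\del=\del/\del x$ and $\del_t(x)=0$.

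\begin{Def}
Let $A\in F^{N\times N}$. A \emph{parameterized Picard-Vessiot ring} (PPV-ring) for $\del(y)=Ay$ is an $F$-algebra $R$ with commuting extensions of $\del$ and $\del_t$ that is $\del$-simple, has $K$ as its ring of $\del$-constants, and is generated as a $\del_t$-$F$-algebra by $\det(Y)^{-1}$ and the entries of a matrix $Y\in\GL_N(R)$ with $\del(Y)=AY$. Its \emph{Galois group} is the functor $S\mapsto\Aut^{\del\del_t}(R\otimes_KS/F\otimes_KS)$ on $\del_t$-$K$-algebras.

A linear differential group over $K$ \emph{occurs} over $F$ if it is isomorphic over $K$ to such a Galois group. It \emph{occurs geometrically} over $F$ if it becomes isomorphic to such a Galois group over $U$.
\end{Def}

We need the following standard facts; see \cite{CS}, \cite[Section 8]{GGO} and \cite[Section 1]{Mai}. Part b) is the usual torsor theorem, applied to the ordinary Picard-Vessiot rings whose union is $R$.

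\begin{thm}\label{facts}
Let $A\in F^{N\times N}$. A PPV-ring $R$ for $A$ exists, since one can take a power series solution at a point $x_0\in\Q$ that is not a pole of $A$. For any such $R$ with Galois group $\G$, the following holds.
\begin{enumerate}[a)]
\item The map $\sigma\mapsto Y^{-1}\sigma(Y)$ identifies $\G$ with a linear differential group over $K$. Elements of $R$ that are functorially invariant under $\G$ lie in $F$.
\item If $\Ocal$ is the coordinate ring of $\G$, then $\operatorname{Spec}R$ is a torsor over $F$ under the affine group scheme $\operatorname{Spec}\Ocal$.
\item The base change $\G_U$ is the Galois group of $A$ over $U(x)$. Over $U(x)$ the PPV-ring is unique up to isomorphism, and the Galois correspondence holds for the groups of $U$-points.
\end{enumerate}
\end{thm}

A \emph{form} over a ring with commuting derivations $\del,\del_t$ is an expression $a\,dx+b\,dt$. We use the usual rules $df=\del(f)\,dx+\del_t(f)\,dt$ and $d(a\,dx+b\,dt)=(\del b-\del_ta)\,dx\wedge dt$, and we write $\dlog f=df/f$. By the \emph{residue} at $p\in\Kb$ of a form over $\Fb$ we mean $\res_{x=p}(a)$. The residue of $\dlog f$ at $p$ is thus the order of $f$ at $x=p$.

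\begin{Def}
A \emph{quadratic system} is an alternating bilinear map $B\colon\Q^{n+1}\times\Q^{n+1}\to\Q^m$ with $n\geq1$ whose $m$ components are linearly independent. Let $e_0,\dots,e_n$ be the standard basis. A \emph{solution of $B$ over $K$} is a tuple $\omega=(\omega_0,\dots,\omega_n)=a\,dx+b\,dt$ of closed forms over $F$ such that
\begin{enumerate}
\item[\textup{(S1)}] $\omega_0=dt/t$,
\item[\textup{(S2)}] $B[\omega]:=\sum_{i<j}B(e_i,e_j)\,\omega_i\wedge\omega_j=B(a,b)\,dx\wedge dt$ is exact over $F$,
\item[\textup{(S3)}] no nontrivial $K$-linear combination of $a_1,\dots,a_n$ lies in $\del F$.
\end{enumerate}
\end{Def}

We identify $\Q^n$ with the span of $e_1,\dots,e_n$. A quadratic system is nothing but a finite list of quadratic relations among $dt/t$ and unknown forms $\omega_1,\dots,\omega_n$. When we specify it by such a list, redundant relations are understood to be dropped.

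Since $\Fb/\del\Fb=(F/\del F)\otimes_K\Kb$, Condition (S3) means that the residues of $\omega$ span $\Kb^n$. Hence a solution remains a solution over every extension of $K$. Also, (S3) is preserved if we append a form that has a nonzero residue at a point where all previous forms have residue zero. We call such a form \emph{new}.

\begin{lem}\label{residues}
Let $\omega$ be a tuple of closed forms over $F$ with $\omega_0=dt/t$. Then
\begin{equation}\label{shape}
\omega=df+c\,dt+\sum_{p\in\Sigma}\rho_p\dlog(x-p)
\end{equation}
with $\Sigma\subseteq\Kb$ finite, $f\in\Fb^n$, $\rho_p\in\kb^n$, $c\in\Kb^{n+1}$ and $c_0=1/t$. Put
\[\epsilon_p=B\Big(\rho_p,\ c+\sum_{q\neq p}\frac{\del_t(p-q)}{p-q}\,\rho_q\Big)\in\Kb^m.\]
Then $B[\omega]$ is exact if and only if $\epsilon_p\in\del_t\Kb^m$ for all $p\in\Sigma$. If $f=0$, then $B[\omega]=\sum_p\frac{\epsilon_p}{x-p}\,dx\wedge dt$.
\end{lem}
\begin{proof}
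Partial fraction decomposition shows that $\res_{x=p}$ commutes with $\del_t$. As $\del_ta=\del b$ has no residues, the residues $\rho_p$ of $a$ lie in $\kb^n$. Write $a=\del f+\sum_p\rho_p/(x-p)$. Then $\omega-df-\sum_p\rho_p\dlog(x-p)$ is closed and of the form $c\,dt$, so $\del c=0$. This gives (\ref{shape}).

A two-form $g\,dx\wedge dt$ is exact over $\Fb$ if and only if $g\in\del\Fb+\del_t\Fb$. In that case all residues of $g$ lie in $\del_t\Kb$. Conversely, if the nonzero residues of $g$ are $\del_t(s_p)$, then $g-\del_t\sum_ps_p/(x-p)$ has no residues and lies in $\del\Fb$. For $g\in F$, exactness over $\Fb$ implies exactness over $F$ by taking traces.

The term $df$ changes $B[\omega]$ by an exact form, so it remains to prove the last assertion. If $f=0$, then
\[B(a,b)=\sum_p\frac{B(\rho_p,c)}{x-p}-\sum_{p\neq q}\frac{B(\rho_p,\rho_q)\,\del_t(q)}{(x-p)(x-q)}.\]
This function has only simple poles, vanishes at infinity and has residue $\epsilon_p$ at $p$.
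\end{proof}

We now attach a group to $B$. For $u\in\Q^n$ let $M(u)$ be the $m\times n$ matrix with $M(u)u'=\sum_{1\leq i<j}u_iu'_jB(e_i,e_j)$. The matrices
\[g(u,z)=\begin{pmatrix}I_m&M(u)&z\\0&I_n&u\\0&0&1\end{pmatrix}\]
form a unipotent algebraic group $H$ over $\Q$ of class at most two, with
\begin{align}
g(u,z)\,g(u',z')&=g(u+u',\,z+z'+M(u)u'),\label{mult}\\
g(u,z)\,g(u',z')\,g(u,z)^{-1}&=g(u',\,z'+B(u,u')).\label{conj}
\end{align}
By (\ref{mult}), the following is a linear differential group over $\Q(t)$:
\[\G_B=\{\,g(u,z)\ |\ \del_t(u)=0,\ \ t\,\del_t(z)=B(e_0,u)\,\}.\]

\begin{lem}\label{necessary}
Let $\G$ be the Galois group of a PPV-ring $R$ over $F$, with coordinate ring $\Ocal$. Let $\bu\in\Ocal^n$ and $\bz\in\Ocal^m$ be such that $g(\bu,\bz)\colon\G\to H$ is a homomorphism. Assume that $\bu_1,\dots,\bu_n$ are linearly independent over $K$, that $\del_t\bu=0$, and that $\del_t\bz=B(c,\bu)$ for some $c\in K^{n+1}$ with $c_0=1/t$. Then $B$ has a solution over $K$.
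\end{lem}
\begin{proof}
Push the torsor $\operatorname{Spec}R$ forward to $H$. Since $H$ is unipotent, the resulting torsor is trivial. Hence there is a matrix $g(y,w)\in H(R)$ on which $\sigma\in\G(S)$ acts by right multiplication with $g(u,z)$, where $u=\bu(\sigma)$ and $z=\bz(\sigma)$. Explicitly,
\[\sigma(y)=y+u,\qquad\sigma(w)=w+z+M(y)u.\]
As $du=0$ and $dz=B(c,u)\,dt$, the tuples of forms
\begin{equation}\label{forms}
\omega=dy+c\,dt,\qquad\theta=dw-M(dy)\,y-B(c,y)\,dt
\end{equation}
are invariant. So they have coefficients in $F$. Clearly $\omega$ is closed and satisfies (S1). Moreover,
\[d\theta=\sum_{1\leq i<j}B(e_i,e_j)\,dy_i\wedge dy_j+\sum_{j\geq1}B(c,e_j)\,dt\wedge dy_j=B[\omega],\]
which is (S2). Finally, if $\sum\kappa_i\del(y_i)=\del(f)$ with $\kappa_i\in K$ and $f\in F$, then $\sum\kappa_iy_i-f\in K$. Thus $\sum\kappa_iy_i$ is invariant, so $\sum\kappa_i\bu_i=0$ and all $\kappa_i$ vanish.
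\end{proof}

\begin{thm}\label{criterion}
The group $\G_B$ occurs over $K(x)$ if and only if $B$ has a solution over $K$.
\end{thm}
\begin{proof}
Necessity is Lemma \ref{necessary} with $c=e_0/t$. Conversely, let $\omega$ be a solution.

We first claim that $B(\Q^n,\Q^n)$ spans $\Q^m$. Let $\phi$ be a linear form on $\Q^m$ that vanishes on this set. In the notation of Lemma \ref{residues}, $\phi(\epsilon_p)=\phi(B(\rho_p,e_0))/t$. Since $1/t\notin\del_t\Kb$, we get $\phi(B(\rho_p,e_0))=0$ for all $p$. By (S3), $\phi\circ B=0$, and hence $\phi=0$.

Choose $\theta$ over $F$ with $d\theta=B[\omega]$. Extend the derivations to the polynomial ring $R=F[y_1,\dots,y_n,w_1,\dots,w_m]$ by
\begin{equation}\label{defR}
dy_i=\omega_i,\qquad dw=\theta+M(dy)\,y+B(e_0,y)\,dt/t.
\end{equation}
By the computation in Lemma \ref{necessary}, the right hand sides are closed, so $\del$ and $\del_t$ commute on $R$. For $Y=g(y,w)$, the matrix $A=\del(Y)Y^{-1}$ has entries in $F$.

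Let $I$ be a maximal $\del$-ideal of $\overline R=R\otimes_K\Kb$. Then $\overline R/I$ is an ordinary Picard-Vessiot ring over $\Fb$ whose Galois group $H'$ is a subgroup of $H_{\Kb}$. By (S3), no nontrivial $\Kb$-linear combination of the $y_i$ is $H'$-invariant in $\overline R/I$. Hence $g(u,z)\mapsto u$ maps $H'$ onto $\Ga^n$. By (\ref{conj}), $H'$ contains all commutators $g(0,B(u,u'))$, so $H'=H_{\Kb}$ by the claim. Therefore $\overline R/I$ has dimension $n+m$ and $I=0$. It follows that $R$ is $\del$-simple with $\del$-constants $K$, so $R$ is a PPV-ring for $A$. The $\del$-automorphisms of $R\otimes_KS$ are the maps $Y\mapsto Yh$ with $h\in H(S)$. Such a map respects the equations (\ref{defR}) if and only if $h\in\G_B(S)$.
\end{proof}

\section{Encoding Diophantine equations over $k((t))$}\label{sec2}
In this section we are in the local case. Let $v$ be the valuation on $\Kb$ with $v(t)=1$, and write $\chi$ for the zeroth coordinate on $\Q^{n+1}$.

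\begin{Def}
Let $B$ be a quadratic system and $C$ a field of characteristic zero. A \emph{chain for $B$ over $C$} is a sequence $h_0,\dots,h_s$ that spans $C^{n+1}$ and satisfies $\chi(h_i)=1$ and $B(h_{i-1},h_i)=0$ for all $i$.
\end{Def}

\begin{prop}\label{chains}
If $B$ has a chain over $\Q$, then it has a solution over $K$. If $B$ has a solution over $K$, then it has a chain over $\kb$.
\end{prop}
\begin{proof}
Given a chain over $\Q$, put $h_{-1}=h_0$, $h_{s+1}=h_s$, $\rho_i=2h_i-h_{i-1}-h_{i+1}$ and
\[\omega=h_0\,\frac{dt}{t}+\sum_{i=0}^s\rho_i\dlog(x-t^i).\]
We have $\sum_{j\geq i}\rho_j=h_i-h_{i-1}$. Hence the $\rho_i$ span $\Q^n$, and $h_0+\sum_j\min(i,j)\rho_j=h_i$. Since $K$ contains the power series $\log(1-t^j)$ for $j\geq1$, the logarithmic derivative of $t^i-t^j$ is congruent to $\min(i,j)/t$ modulo $\del_tK$ for $i\neq j$. For $p=t^i$ we obtain $\epsilon_p\equiv B(\rho_i,h_i)/t=0$. By Lemma \ref{residues}, $\omega$ is a solution.

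Conversely, write a solution in the form (\ref{shape}). Taking the coefficient of $t^{-1}$ of a Puiseux series is a $\kb$-linear map that kills derivatives and sends $\del_t(f)/f$ to $v(f)$. Let $\gamma\in\kb^{n+1}$ be the image of $c$, so $\chi(\gamma)=1$. Lemma \ref{residues} yields
\begin{equation}\label{trop}
B\Big(\rho_p,\ \gamma+\sum_{q\neq p}v(p-q)\rho_q\Big)=0\qquad\text{for all }p\in\Sigma.
\end{equation}
Choose rational numbers $s_0<\dots<s_r$ with $r\geq1$ such that all $v(p-q)$ for distinct $p,q\in\Sigma$ are among $s_0,\dots,s_{r-1}$. With $v(0)=\infty$, define
\[h(p,i)=\gamma+\sum_{q\in\Sigma}\min(s_i,v(p-q))\,\rho_q\qquad(p\in\Sigma,\ 0\leq i\leq r).\]
Fix $p$ and $i\geq1$, and put
\[D=\{q\in\Sigma\ |\ v(p-q)\geq s_i\},\quad\rho_D=\sum_{q\in D}\rho_q,\quad\gamma'=\gamma+\sum_{q\notin D}v(p-q)\rho_q.\]
Then $h(p,i-1)=\gamma'+s_{i-1}\rho_D$ and $h(p,i)=\gamma'+s_i\rho_D$. Add up the equations (\ref{trop}) for all $p'\in D$. The terms with $q\in D$ cancel in pairs because $B$ is alternating, and $v(p'-q)=v(p-q)$ for $q\notin D$. We obtain $B(\rho_D,\gamma')=0$, and hence $B(h(p,i-1),h(p,i))=0$.

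The vector $h(p,0)$ does not depend on $p$, and $h(p,r)-h(p,r-1)=(s_r-s_{r-1})\rho_p$. For each $p$ in turn, run from $h(p,0)$ to $h(p,r)$ and back. By (S3), the resulting sequence spans $\kb^{n+1}$, so it is a chain.
\end{proof}

Now let $P\in\Z[X]$ with $X=(X_1,\dots,X_l)$, and put $d=\max(3,\deg P+1)$. Let $E$ be the dual of the space of polynomials in $\Q[X]$ of degree at most $d$. It is spanned by the evaluations $\ev_y$ with $y\in\Z^l$. Let $\Delta\subseteq\Z^l$ consist of $0$ and the $l$ unit vectors, and let $\mathcal Q$ be the set of quadrics $X_i^2-X_i$ and $X_iX_j$ ($i\neq j$). Modulo these quadrics, every polynomial reduces to one of degree at most one without the degree going up. Therefore:
\begin{itemize}
\item[$(*)$] A polynomial of degree at most $d$ that vanishes on $\Delta$ is a sum of products $Qg$ with $Q\in\mathcal Q$ and $\deg g\leq d-2$.
\end{itemize}
Put $W_1=E$ and $W_2=E\oplus\Q^2$. Over any field $C\supseteq\Q$, we call $p\in W_1\otimes C$ and $\tilde q=(q,\alpha,\beta)\in W_2\otimes C$ \emph{adjacent} if
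\begin{align}
(p\otimes q)\big(Q(X'-X)\,g(X)\,g'(X')\big)&=0&&\text{for }Q\in\mathcal Q,\ \deg g,\deg g'\leq d-2,\label{step}\\
\alpha\cdot p(g)&=0&&\text{for }\deg g\leq d,\ g(0)=0,\label{start}\\
\beta\cdot p(Pg)&=0&&\text{for }\deg g\leq1.\label{stop}
\end{align}
In (\ref{step}), $p$ acts on the variables $X$ and $q$ acts on $X'$. These conditions amount to $b(p,\tilde q)=0$ for a finite tuple $b$ of bilinear forms over $\Q$. An element of $E\otimes C$ is called \emph{integral} if it is a nonzero linear combination of evaluations at affinely independent points of $\Z^l$.

\begin{lem}\label{walk}
Assume that $P$ has no zero in $\Z^l$. Let $p$ be integral and let $\tilde q=(q,\alpha,\beta)\neq0$ be adjacent to $p$. Then $\beta=0$, and every $p'\neq0$ that is adjacent to $\tilde q$ is integral.
\end{lem}
\begin{proof}
Choose a point $y$ that appears in $p$ with nonzero coefficient. By affine independence, there is a polynomial $g$ of degree at most one such that $p(gf)=f(y)$ whenever $\deg f\leq d-1$. Then (\ref{stop}) gives $\beta P(y)=0$, so $\beta=0$. Furthermore, (\ref{step}) gives $q(Q(X'-y)g'(X'))=0$ for all $Q$ and $g'$. By $(*)$, $q$ is a linear combination of evaluations at points of $y+\Delta$.

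If $q\neq0$, then $q$ is integral. The same argument with the two factors interchanged shows that $p'$ is a combination of evaluations at points of $y'-\Delta$ for some $y'\in\Z^l$. If $q=0$, then $\alpha\neq0$, and $p'$ is a multiple of $\ev_0$ by (\ref{start}).
\end{proof}

On $W=W_1\oplus W_2$ we consider the linear form $\chi(p,q,\alpha,\beta)=p(1)+q(1)+\alpha+\beta$ and the alternating map
\[\big((p,\tilde q),(p',\tilde q')\big)\longmapsto\big(p\wedge p',\ \ \tilde q\wedge\tilde q',\ \ b(p,\tilde q')-b(p',\tilde q)\big).\]
After choosing coordinates on $W$ that start with $\chi$, this defines a quadratic system $B_P^{\rm loc}$.

\begin{prop}\label{local}
In the local case, $B_P^{\rm loc}$ has a solution over $K$ if and only if $P$ has a zero in $\Z^l$.
\end{prop}
\begin{proof}
Assume $P(y^*)=0$ with $y^*\in\Z^l$. Consider the vectors $p_y=\ev_y\in W_1$ and $q_y=(\ev_y,0,0)\in W_2$ for $y\in\Z^l$, together with $(0,1,0)$ and $(0,0,1)$ in $W_2$. They span $W$, and $\chi$ is equal to $1$ on each of them. The vector $p_y$ is adjacent to $q_{y'}$ if $y'-y\in\Delta$. Moreover, $p_0$ is adjacent to $(0,1,0)$ and $p_{y^*}$ is adjacent to $(0,0,1)$. So adjacency defines a connected graph on these vectors. A finite walk in this graph that visits a basis of $W$ is a chain over $\Q$, and Proposition \ref{chains} provides a solution.

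Conversely, assume that there is a solution, and hence a chain $h_0,\dots,h_s$ over $\kb$. We may assume $h_{i-1}\neq h_i$, so that these two vectors span a plane $\Pi_i$ on which $B_P^{\rm loc}$ vanishes. Its projections to $W_1\otimes\kb$ and $W_2\otimes\kb$ have dimension at most one. Therefore $\Pi_i=\kb p_i\oplus\kb\tilde q_i$, where $p_i$ and $\tilde q_i=(q_i,\alpha_i,\beta_i)$ are nonzero and adjacent. As $\Pi_i\cap\Pi_{i+1}\neq0$, either $p_i$ and $p_{i+1}$ or $\tilde q_i$ and $\tilde q_{i+1}$ are proportional.

Since the chain spans $W\otimes\kb$, some $\alpha_i$ is nonzero, and then $p_i$ is integral by (\ref{start}). Suppose that $P$ has no zero in $\Z^l$. Applying Lemma \ref{walk} repeatedly in both directions, we find that all $p_j$ are integral and that all $\beta_j$ vanish. Then the chain does not span $W\otimes\kb$, a contradiction.
\end{proof}

\section{Encoding Diophantine equations over $k(t)$}\label{sec3}
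In this section we are in the global case. The field $\Fb$ then has transcendence degree two over $\kb$, and forms over $\Fb$ are K\"ahler differentials over $\kb$. A solution $\omega$ over $\Kb$ is called \emph{logarithmic} if $B[\omega]=0$ and each $\omega_i$ is a $\kb$-linear combination of forms $\dlog f$ with $f\in\Fb^\times$.

\begin{lem}\label{log}
If $B$ has a solution over $K$, then it has a logarithmic solution over $\Kb$.
\end{lem}
\begin{proof}
Let $\Lambda\subseteq\Kb$ be the $\kb$-span of all logarithmic derivatives. If $\del_t(g)\in\Lambda$ with $g\in\Kb$, then $dg$ has at most simple poles on a suitable smooth projective curve over $\kb$. So $g$ has no poles and is constant. Hence $\Lambda\cap\del_t\Kb=0$, and there is a $\kb$-linear projection $\operatorname{pr}\colon\Kb\to\Lambda$ that kills $\del_t\Kb$. Write a solution in the form (\ref{shape}), and replace $f$ by $0$ and $c$ by $\operatorname{pr}(c)$. This preserves (S1) and (S3), and it replaces $\epsilon_p$ by $\operatorname{pr}(\epsilon_p)=0$. Now apply the last assertion of Lemma \ref{residues}.
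\end{proof}

A pair of forms is \emph{standard with factor} $\lambda\in\kb^\times$ if it equals $(\lambda\dlog u,\lambda\dlog(1-u))$ for some $u\in\Fb\smallsetminus\kb$. The quotient of the two forms is $u/(u-1)$, so the pair determines $u$ and $\lambda$. Consider the relations
\begin{equation}\label{five}
\alpha\wedge\alpha'=\beta\wedge\beta'=(\alpha-\gamma)\wedge(\beta-\gamma)=(\alpha'-\gamma)\wedge(\beta'-\gamma)=0.
\end{equation}
They hold if $\alpha,\alpha',\beta,\beta',\gamma$ are obtained by applying $\dlog$ to $u$, $1-u$, $v$, $1-v$, $u-v$. The following lemma is a converse.

\begin{lem}\label{rigid}
Let $\alpha,\alpha',\beta,\beta',\gamma$ be closed forms over $\Fb$ that satisfy (\ref{five}). Assume that $\alpha\wedge\beta\neq0$ and that each of the pairs $(\alpha,\alpha')$ and $(\beta,\beta')$ is linearly independent over $\kb$. Then both pairs are standard, with the same factor.
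\end{lem}
\begin{proof}
We have $\alpha'=f\alpha$ and $\beta'=g\beta$ with $f,g\in\Fb\smallsetminus\kb$. As these forms are closed, $df=f_1\alpha$ and $dg=g_1\beta$ with $f_1,g_1\in\Fb^\times$. In particular $f\neq g$. Write $\gamma=p\alpha+q\beta$. The last two relations in (\ref{five}) say that $p+q=1$ and $gp+fq=fg$, so $p=f(1-g)/(f-g)$. Hence
\[0=d\gamma=dp\wedge(\alpha-\beta)=\frac{g(1-g)f_1-f(1-f)g_1}{(f-g)^2}\ \alpha\wedge\beta.\]
Thus $\kappa:=f_1/(f(1-f))$ is equal to $g_1/(g(1-g))$. With $u=f/(f-1)$ and $v=g/(g-1)$, we obtain
\[\kappa\alpha=\dlog u,\quad\kappa\alpha'=\dlog(1-u),\quad\kappa\beta=\dlog v,\quad\kappa\beta'=\dlog(1-v).\]
Applying $d$ gives $d\kappa\wedge\alpha=d\kappa\wedge\beta=0$, so $\kappa\in\kb^\times$.
\end{proof}

To verify (S3) we use the following observation. It holds because a nonconstant rational function omits at most one value on $\Kb$, and two distinct rational functions agree at only finitely many points.
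\begin{itemize}
\item[$(**)$] Let $f_1,\dots,f_r\in\Fb\smallsetminus\Kb$ be distinct and let $\Sigma\subseteq\Kb$ be finite. For all but finitely many $\delta\in\Q^\times$, the sets $\{p\in\Kb\ |\ f_i(p)=\delta\}$ are nonempty, pairwise disjoint and disjoint from $\Sigma$.
\end{itemize}

The next proposition allows us to require that certain pairs be standard.

\begin{prop}\label{compile}
Let $B$ be a quadratic system and let $(L_\iota,L'_\iota)_{\iota\in I}$ be finitely many pairs of linear forms on $\Q^{n+1}$. Assume that, after restriction to $\Q^n$, the $L_\iota$ are pairwise distinct and each pair is linearly independent. Then one can construct a quadratic system $B^*$, independent of $K$, with the following properties.
\begin{enumerate}[a)]
\item If $B^*$ has a solution over $K$, then $B$ has a logarithmic solution $\omega$ over $\Kb$ for which all pairs $(L_\iota(\omega),L'_\iota(\omega))$ are standard with a common factor.
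\item If $B$ has a solution $\omega$ over $\Q(t)$ such that $L_\iota(\omega)=\dlog w_\iota$ and $L'_\iota(\omega)=\dlog(1-w_\iota)$ with $w_\iota\in\Q(t,x)$ for all $\iota$, then $B^*$ has a solution over $\Q(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
We add unknowns $\beta$, $\beta'_j$ and $\gamma_{\iota j}$ for $\iota\in I$ and $j=0,1,2$, and we abbreviate $\beta_j=\beta+j\omega_0$. The system $B^*$ consists of the relations in $B$ together with the relations (\ref{five}) for all the quintuples $(L_\iota(\omega),L'_\iota(\omega),\beta_j,\beta'_j,\gamma_{\iota j})$.

a) By Lemma \ref{log}, $B^*$ has a logarithmic solution. By (S3), every nontrivial $\kb$-linear combination of the unknowns has a nonzero $dx$-coefficient. So the pairs $(L_\iota(\omega),L'_\iota(\omega))$ and $(\beta_j,\beta'_j)$ are linearly independent over $\kb$, and $\beta_i\wedge\beta_j=(j-i)\,\beta\wedge\omega_0\neq0$ for $i\neq j$. Hence, for each $\iota$, there is at most one $j$ with $L_\iota(\omega)\wedge\beta_j=0$. Given $\iota$ and $\iota'$, we can therefore choose $j$ such that Lemma \ref{rigid} applies to both $(\iota,j)$ and $(\iota',j)$. Then the pairs for $\iota$ and $\iota'$ are standard with the same factor as $(\beta_j,\beta'_j)$.

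b) Choose $e\in\Q$ at which $\omega$ has residue zero, and put $v=\delta\cdot(x-e)$ with $\delta\in\Q^\times$. The forms
\[\beta=\dlog v,\qquad\beta'_j=\dlog(1-t^jv),\qquad\gamma_{\iota j}=\dlog(w_\iota-t^jv)\]
satisfy the added relations, and $\beta$ is new. By (S3) for $\omega$, none of the functions $w_\iota$ and $w_\iota/w_{\iota'}$ ($\iota\neq\iota'$) lies in $\Q(t)$. Hence the functions $t^{-j}/(x-e)$ and $t^{-j}w_\iota/(x-e)$ are pairwise distinct, and they all have a pole at $e$. Choose $\delta$ by applying $(**)$ to these functions, with $\Sigma$ consisting of $e$ and the points where $\omega$ has a nonzero residue. Then each of the forms $\beta'_j$ and $\gamma_{\iota j}$ has a nonzero residue at a point where all other forms have residue zero. So (S3) holds.
\end{proof}

Let again $P\in\Z[X]$, and now put $d=\max(2,\deg P)$. Let $\pi_0=1,\pi_1,\dots,\pi_s$ be the monomials of degree at most $d$ in the $2l$ variables $X,X'$, and write $P(X-X')=\sum_ic_i\pi_i$. Let $\mathcal E$ be the set of triples $\mu=(i,j,h)$ with $\pi_i\pi_j=\pi_h$. It contains $(0,j,j)$ for every $j$. We define a quadratic system $B$ in the unknowns
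\[\xi_r,\qquad\eta_i\ \ (1\leq i\leq s),\qquad\psi_{jr}\ \ (0\leq j\leq s),\qquad\varphi_{\mu r},\ \varphi'_{\mu r}\ \ (\mu\in\mathcal E),\]
where $r\in\{0,1\}$. With the abbreviation $\eta_0=\omega_0+\xi_0$, its relations are
\begin{align}
\psi_{jr}\wedge\xi_0&=0,\label{R1}\\
\eta_i\wedge\varphi_{\mu r}&=\eta_h\wedge\xi_r\qquad\text{for }\mu=(i,j,h),\label{R2}\\
\textstyle\sum_{i=0}^sc_i\,\eta_i\wedge\xi_0&=0.\label{R3}
\end{align}
We apply Proposition \ref{compile} to $B$ and the pairs
\begin{equation}\label{pairs}
(\xi_0,\xi_1),\qquad(\varphi_{\mu r},\varphi'_{\mu r}),\qquad(\varphi_{\mu r}+\eta_i-\psi_{jr},\ \varphi'_{\mu r}-\psi_{jr}),
\end{equation}
where $\mu=(i,j,h)\in\mathcal E$ and $r\in\{0,1\}$. The resulting system is denoted by $B_P^{\rm glob}$.

\begin{prop}\label{global}
In the global case, $B_P^{\rm glob}$ has a solution over $K$ if and only if $P$ has a zero in $\Z^l$.
\end{prop}
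\begin{proof}
Assume that $P$ has a zero in $\Z^l$. Then $P(X-X')$ has a zero in positive integers. Let $\nu_i\geq1$ be the value of $\pi_i$ at this zero. Put
\[u_0=x,\qquad u_1=1-x,\qquad y_0=tx,\qquad y_i=t^{\nu_i}(x+i)\quad(1\leq i\leq s).\]
With constants $\delta_{jr},\delta_{\mu r}\in\Q^\times$ still to be chosen, put for $\mu=(i,j,h)$
\[f_{jr}=1-\frac{u_r^{\nu_j}}{\delta_{jr}},\qquad g_{\mu r}=\frac{f_{jr}-1}{y_i/\delta_{\mu r}-1}.\]
Let $\xi_r,\eta_i,\psi_{jr},\varphi_{\mu r},\varphi'_{\mu r}$ be obtained by applying $\dlog$ to $u_r$, $y_i$, $f_{jr}$, $g_{\mu r}$, $1-g_{\mu r}$. Then (\ref{R1}) is clear. We have $\eta_i\wedge\xi_r=\nu_i\,\omega_0\wedge\xi_r$, which gives (\ref{R3}). Since $\eta_i\wedge\varphi_{\mu r}=\nu_j\,\eta_i\wedge\xi_r$, it also gives (\ref{R2}). The pairs (\ref{pairs}) have the shape required in Proposition \ref{compile}\,b). For the third one, note that $w=g_{\mu r}y_i/(\delta_{\mu r}f_{jr})$ satisfies $1-w=(1-g_{\mu r})/f_{jr}$.

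The forms $\xi_0,\xi_1,\eta_1,\dots,\eta_s$ satisfy (S3). We choose the constants one after the other by $(**)$, each time letting $\Sigma$ be the set of zeros and poles of the functions already defined. For $\delta_{jr}$ we use the function $u_r^{\nu_j}$, which makes $\psi_{jr}$ new. For $\delta_{\mu r}$ we use the two functions $y_i$ and $y_i/f_{jr}$. Then $g_{\mu r}$ has a pole outside $\Sigma$ where $y_i=\delta_{\mu r}$, and it takes the value $1$ at a point outside $\Sigma$ where $y_i/f_{jr}=\delta_{\mu r}$. So $\varphi_{\mu r}$ and then $\varphi'_{\mu r}$ are new. By Proposition \ref{compile}\,b), $B_P^{\rm glob}$ has a solution over $\Q(t)$, and hence over $K$.

\medskip
Conversely, assume that $B_P^{\rm glob}$ has a solution over $K$, and take a logarithmic solution of $B$ as in Proposition \ref{compile}\,a). Divide all forms, including $\omega_0$, by the common factor. Then (\ref{R1})--(\ref{R3}) still hold, and the pairs (\ref{pairs}) are standard with factor $1$. In particular $\xi_r=\dlog u_r$ with $u_0+u_1=1$. By (S3), we have $u_0\notin\Kb$ and $\eta_0\wedge du_0\neq0$, and all $\eta_i$ and $\psi_{jr}$ are nonzero.

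Fix $\mu=(i,j,h)$ and $r$. Let $g$ and $w$ be the functions belonging to the second and third pair in (\ref{pairs}). Put $f_{\mu r}=(1-g)/(1-w)$ and $y=wf_{\mu r}/g$. Then
\[\psi_{jr}=\dlog f_{\mu r},\qquad\eta_i=\dlog y,\qquad f_{\mu r}-1=g\cdot(y-1),\]
and $f_{\mu r},y\notin\kb$. By (\ref{R1}), there is an element $\kappa_{\mu r}\in\Fb^\times$ with
\begin{equation}\label{kappa}
\dlog(f_{\mu r}-1)=\kappa_{\mu r}\,\xi_r.
\end{equation}
Applying $d$ shows that $d\kappa_{\mu r}\wedge du_0=0$, so $\kappa_{\mu r}$ is algebraic over $\kb(u_0)$. Since $\eta_i\wedge\dlog(y-1)=0$, Relation (\ref{R2}) becomes
\begin{equation}\label{prop}
\eta_h\equiv\kappa_{\mu r}\,\eta_i\mod\Fb\,du_0.
\end{equation}
The triples $(0,j,j)$ show that $\eta_j\not\equiv0$ for every $j$.

We claim that $\kappa_{\mu r}\in\kb$. Write $\eta_h=\sum_qb_q\dlog z_q$ with $b_q\in\kb$. As $\eta_i\not\equiv0$, the function $y$ is transcendental over $E_0=\kb(u_0,\kappa_{\mu r})$. So $y$ and the $z_q$ generate a function field in one variable over $E_0$, and (\ref{prop}) is an equality between differentials of this function field. Taking residues at a zero of $y$ gives $\sum_qb_q\ord(z_q)=\kappa_{\mu r}\ord(y)$, which proves the claim.

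Hence there are unique $\nu_j\in\kb^\times$ with $\eta_j\equiv\nu_j\eta_0$. We have $\nu_0=1$ and $\kappa_{(0,j,j)r}=\nu_j$ for both values of $r$. Let $\mu=(i,j,h)$ be arbitrary and abbreviate $f=f_{(0,j,j)r}$. Both $\dlog f$ and $\dlog f_{\mu r}$ are equal to $\psi_{jr}$, so $f_{\mu r}=cf$ with $c\in\kb^\times$. By (\ref{kappa}),
\[\frac{c\,(f-1)}{cf-1}=\frac{\kappa_{\mu r}}{\nu_j}\in\kb.\]
As $f$ is transcendental over $\kb$, this forces $c=1$ and $\kappa_{\mu r}=\nu_j$. Now (\ref{prop}) gives $\nu_i\nu_j=\nu_h$, and (\ref{R3}) gives $\sum_ic_i\nu_i=0$. Thus the $\nu_i$ are the values of the monomials $\pi_i$ at a zero of $P(X-X')$ in $\kb^{2l}$.

It remains to show that this zero is integral. Taking residues in (\ref{kappa}), we see that $\nu_j\ord_{x=p}(u_r)\in\Z$ for all $p\in\Kb$ and $r=0,1$. Since $u_0\notin\Kb$, the number $\nu_j$ is rational. If $q$ is its denominator, then $u_0$ and $1-u_0$ are both $q$-th powers in $\Kb(x)$. So the Fermat curve of degree $q$ receives a nonconstant map from the projective line, and therefore $q\leq2$. Thus the coordinates of our zero and their squares all lie in $\frac12\Z$, which means that the coordinates are integers.
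\end{proof}

\section{Rigidifying linear differential groups}\label{sec4}
We now allow both cases again. The map $g(u,z)\mapsto g(u,z+B(e_0,u)\log t)$ is an automorphism of $H_U$ that takes $H(\kb)$ to $\G_B(U)$. So $\G_B(U)$ is Zariski-dense in $H_U$, and over $U$ the group $\G_B$ forgets the map $B(e_0,\cdot)$. To retain this information, we construct an extension of $\G_B$ whose automorphisms act on $\G_B$ only by conjugations. We use the familiar description of an algebra as the endomorphism algebra of a system of subspaces (compare \cite{Bre}).

Let $\Acal$ be the $\Q$-span of the matrices in $H(\Q)$. By (\ref{mult}), it is an algebra with unit group $\Gm\times H$. Choose a basis $a_1=1,a_2,\dots,a_{r-2}$ of $\Acal$. In $V_0=\Acal\oplus\Acal$, consider the subspaces
\[V_i=\{(a,aa_i)\ |\ a\in\Acal\}\quad(1\leq i\leq r-2),\qquad V_{r-1}=\Acal\oplus0,\qquad V_r=0\oplus\Acal.\]
Let $\mathfrak n$ be the external direct sum $V_0\oplus\bigoplus_{i=1}^r(V_i\oplus\Q s_i)$. We make it a Lie algebra of class two by letting $[s_i,\cdot]$ be the inclusion $V_i\to V_0$ on the summand $V_i$; all other brackets between summands are zero. Let $\Ncal$ be the corresponding unipotent algebraic group. Its commutator subgroup is $V_0$, and $\Ncal^{\rm ab}=\bigoplus_{i\geq1}(V_i\oplus\Q s_i)$.

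Let $H$ act by left multiplication on $V_0,\dots,V_r$ and trivially on the $s_i$. Let $\Gm$ act with weight $i$ on $V_i$ and weight $2r+1-i$ on $s_i$ for $i\geq1$, and with weight $2r+1$ on $V_0$. These weights are positive and pairwise distinct. We obtain a linear algebraic group $\Ncal\rtimes(H\times\Gm)$ over $\Q$, which we regard as a matrix group through its faithful adjoint action on $\mathfrak n\oplus\operatorname{Lie}(\Gm)$. Inside it we define the solvable linear differential group
\[\G_B^+=\Ncal\rtimes(\G_B\times\Tcal),\qquad\text{where }\ \Tcal=\{\mu\in\Gm\ |\ \del_t(\del_t(\mu)/\mu)=0\}.\]

\begin{lem}\label{aut}
Let $\pi\colon\G_B^+\to\G_B$ be the projection. For every automorphism $\alpha$ of $\G_B^+$ over $U$, there is an $h\in H(U)$ such that $\pi\circ\alpha=h\,\pi\,h^{-1}$.
\end{lem}
\begin{proof}
We work with $U$-points. The commutators of $2\in\Tcal$ with elements of $\Ncal$ generate $\Ncal$, and $\G_B\times\Tcal$ is nilpotent. So $\Ncal$ is the intersection of the lower central series of $\G_B^+$. Hence $\alpha$ induces compatible automorphisms of $\G_B\times\Tcal$, of $\Ncal^{\rm ab}$ and of $V_0$. The Kolchin closure of the torsion subgroup of $\G_B\times\Tcal$ is $\kb^\times\leq\Tcal$, and $\alpha$ acts on it by $\mu\mapsto\mu^{\pm1}$.

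Homomorphisms between vector groups are given by matrices of linear differential operators (\cite{Cas}), so they are $\kb$-linear. Since the weights are positive and distinct, $\alpha$ preserves each summand of $\Ncal^{\rm ab}$. On $Us_i$ it acts by a unit of $U[\del_t]$, that is, by a scalar $c_i\in U^\times$. Let $\alpha_i$ be the induced automorphism of $V_i$. Compatibility with commutators gives
\[\alpha_0(bv)=c_i\,b\,\alpha_i(v)\qquad\text{for }b\in U,\ v\in V_i,\ 1\leq i\leq r.\]
It follows that $\alpha_0$ is $U$-linear and preserves each of the subspaces $V_i\subseteq V_0$. The subspaces $V_{r-1}$, $V_r$ and $V_1$ show that $\alpha_0$ acts by the same linear map on both copies of $\Acal\otimes U$. The other subspaces show that this map commutes with right multiplications. So it is left multiplication by a unit, which is a scalar multiple of some $h\in H(U)$. An element $(g,\mu)\in\G_B\times\Tcal$ acts on $V_0$ by left multiplication with $\mu^{2r+1}g$. Its image under $\alpha$ thus acts by $\mu^{2r+1}hgh^{-1}$, and so has first component $hgh^{-1}$.
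\end{proof}

\begin{prop}\label{geometric}
The group $\G_B^+$ occurs geometrically over $K(x)$ if and only if $B$ has a solution over $K$.
\end{prop}
\begin{proof}
Let $\G$ be a Galois group over $F$ with coordinate ring $\Ocal$, and let $\varphi\colon\G_U\to(\G_B^+)_U$ be an isomorphism. Write $\pi\circ\varphi=g(\bu,\bz)$, where $\bu$ and $\bz$ have entries in $\Ocal\otimes_KU$. For every differential automorphism $\sigma$ of $U/K$, the conjugate ${}^\sigma\!\varphi$ differs from $\varphi$ by an automorphism of $\G_B^+$. By Lemma \ref{aut} and (\ref{conj}),
\[\sigma(\bu)=\bu,\qquad\sigma(\bz)-\bz\in B(U^n,\bu).\]
The fixed field of all these $\sigma$ is $K$ (\cite{Kol}). Hence $\bu\in\Ocal^n$, and the class of $\bz$ in $(\Ocal^m/B(K^n,\bu))\otimes_KU$ is defined over $K$. So $\bz'=\bz+B(b,\bu)$ lies in $\Ocal^m$ for some $b\in U^n$, and $g(\bu,\bz')$ is a homomorphism by (\ref{conj}). We have $\del_t\bu=0$ and $\del_t\bz'=B(e_0/t+\del_tb,\bu)$. Applying a $K$-linear retraction $U\to K$, we can replace $\del_tb$ in this equation by a vector in $K^n$. The $\bu_i$ are linearly independent because $\pi\circ\varphi$ is surjective. Lemma \ref{necessary} now yields a solution of $B$ over $K$.

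\medskip
Conversely, let $\omega$ be a solution and let $d\theta=B[\omega]$. Let $\zeta_1,\dots,\zeta_e$ be a basis of $\mathfrak n$. Choose distinct $x_0,q_0,\dots,q_e\in\Q$ that are not poles of any coefficient of $\omega$ or $\theta$. As $U$ is differentially closed, every closed form over $\mathcal P=U[[x-x_0]]$ is exact, and it is also $\dlog$ of a unit. So there are $y,w$ over $\mathcal P$ that satisfy (\ref{defR}), and there are $\ell\in\mathcal P$ and $\lambda\in\mathcal P^\times$ with
\[d\ell=\dlog(x-q_0),\qquad\dlog\lambda=d(t\ell).\]
Apply the last paragraph of the proof of Theorem \ref{criterion} over $U$, with $d\ell$ as an additional form that enters no relation. It shows that $y,w,\ell$ are algebraically independent over $U(x)$ and generate an ordinary Picard-Vessiot extension with unipotent group. The element $\lambda$ generates one with group $\Gm$, because $t\notin\Q$. Hence $y,w,\ell,\lambda$ are algebraically independent, and the parameterized Galois group of $Y_1=(g(y,w),\lambda)$ over $U(x)$ is $\G_B\times\Tcal$.

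Put $\zeta=\sum_{j=1}^e\zeta_j/(x-q_j)$ and $A=\del(Y_1)Y_1^{-1}+\zeta$. This matrix has entries in $F$. It has a fundamental solution matrix $Y_1Z$, where $Z\in\Ncal(\mathcal P)$ satisfies $\del(Z)Z^{-1}=Y_1^{-1}\zeta Y_1$. Let $\Gamma$ be the group of $U$-points of the corresponding Galois group over $U(x)$. It lies in $\G_B^+(U)$ and maps onto $(\G_B\times\Tcal)(U)$. By Theorem \ref{facts}\,c), it suffices to prove that $\Gamma$ contains $\Ncal(U)$. As $\Ncal$ is nilpotent, we only need to show that the image $D$ of $\Gamma\cap\Ncal(U)$ in $\Ncal^{\rm ab}(U)$ is the whole group.

The subgroup $D$ is Kolchin-closed, hence defined by linear differential equations (\cite[Proposition 11]{Cas}), and it is stable under $\G_B\times\Tcal$. Using $\kb^\times\leq\Tcal$, we see that $D$ is the sum of its intersections with the weight spaces. For $v\in D$ of weight $i$, the closed subgroup $\{b\in U\ |\ bv\in D\}$ contains $\mu^i$ for all $\mu\in\Tcal(U)$. These elements span an infinite-dimensional space over $\kb$, so this subgroup is $U$. Thus $D$ is a graded $U$-subspace.

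Suppose that $D$ is a proper subspace. Since $\G_B(U)$ is Zariski-dense in the unipotent group $H_U$, there is a nonzero $H$-invariant linear form $\phi$ on $\Ncal^{\rm ab}(U)$ that kills $D$ and all weight spaces but one, say of weight $i$. The element $f=\phi(Z)$ satisfies $\del(f)=\lambda^{-i}\phi(\zeta)\neq0$. If $\sigma\in\Gamma$ has $\Tcal$-component $\mu$, then $\sigma(f)\in\mu^{-i}f+U$. The action of $\Gamma$ on $U+Uf$ factors through $\G_B\times\Tcal$, whose central element $2\in\Tcal$ acts with the distinct eigenvalues $1$ and $2^{-i}$. After adding an element of $U$ to $f$, we therefore have $\sigma(f)=\mu^{-i}f$ for all $\sigma$. Then $f_0=\lambda^if$ lies in $U(x)$ and satisfies
\[\del(f_0)-\frac{it}{x-q_0}\,f_0=\sum_{j=1}^e\frac{\phi(\zeta_j)}{x-q_j}.\]
The right hand side has a simple pole at some $q_j$ with $j\geq1$. At this point the left hand side is either regular or has a pole of order at least two, a contradiction.
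\end{proof}

\section{Undecidability of the parameterized inverse problem}\label{sec5}
For $P\in\Z[X_1,\dots,X_l]$, let $B$ be $B_P^{\rm loc}$ in the local case and $B_P^{\rm glob}$ in the global case. Put $\G_P=\G_B$ and $\G_P^+=\G_B^+$. Equations over $\Q(t)$ for these groups can be computed from $P$. Apart from the distinction between the two cases, they depend neither on $k$ nor on $K$.

\begin{thm}\label{result}
Let $k$ be a field of characteristic zero and let $K$ be an algebraic extension of $k((t))$ or of $k(t)$. Then the following are equivalent.
\begin{enumerate}[a)]
\item $P$ has a zero in $\Z^l$.
\item The unipotent group $\G_P$ occurs over $K(x)$.
\item The solvable group $\G_P^+$ occurs geometrically over $K(x)$.
\end{enumerate}
\end{thm}
\begin{proof}
Each statement is equivalent to the existence of a solution of $B$ over $K$. For a), this is Proposition \ref{local} or Proposition \ref{global}. For b) it is Theorem \ref{criterion}, and for c) it is Proposition \ref{geometric}.
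\end{proof}

\begin{cor}\label{undec}
There is an integer $N$ such that the following holds for every $K$ as above. No algorithm decides whether a unipotent linear differential group $\G\leq\GL_N$ of class at most two, given by equations over $\Q(t)$, occurs over $K(x)$. Likewise, no algorithm decides whether a solvable linear differential group $\G\leq\GL_N$, given by equations over $\Q(t)$, occurs geometrically over $K(x)$.
\end{cor}
\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich (\cite{Mat}), every recursively enumerable set of integers is Diophantine. Hence there are $l$ and $d$ such that no algorithm decides whether an integer polynomial of degree at most $d$ in $l$ variables has a zero in $\Z^l$. The sizes of the matrices in $\G_P$ and $\G_P^+$ are bounded in terms of $l$ and $d$, so the claim follows from Theorem \ref{result}.
\end{proof}

\begin{rem}
In the local case, the construction of solutions only used that $K$ contains $t$ and the series $\log(1-t^j)$. The theorem therefore also holds for every differential subfield of $\overline{k((t))}$ that contains these elements, for example for the field of convergent Laurent series over $\C$.

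The local and the global problem have different answers already in $\GL_7$. Consider the system $B$ given by $\alpha_1\wedge\alpha_2=\alpha_2\wedge\alpha_3=\alpha_3\wedge\alpha_4=0$, where $\alpha_1+\dots+\alpha_4=dt/t$. In the coordinates $\alpha_i$, the second, fourth, first and third unit vectors form a chain, so $\G_B$ occurs over $k((t))(x)$. In a logarithmic solution, all $\alpha_i$ would be proportional to each other and hence to $dt/t$, contrary to \textup{(S3)}. So $\G_B$ does not occur over $\overline{k(t)}(x)$. We do not know whether the inverse problem is undecidable for every differential field between $k(t)$ and $k((t))$.
\end{rem}

\end{document}
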